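\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{An elementary proof of the uniruledness criterion\\
for orthogonal modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Gritsenko and Hulek, an orthogonal modular variety which
carries a reflective modular form of large weight is uniruled. We give a
short proof which needs no toroidal compactification, no resolution of
singularities and no appeal to the theorem of Miyaoka and Mori. The rational
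curves come from a single intersection number on a space of jets, by a
shortened form of a recent construction of Guo and Xie.
\end{abstract}

\section{Modular varieties and reflective forms}

Fix a lattice $L$ of signature $(2,n)$ with $n\ge 3$, a connected component
$\cD$ of
$$
\{[z]\in\PP(L\otimes\CC)\mid (z,z)=0,\ (z,\bar z)>0\},
$$
and an arithmetic group $\Gamma\subset\mathrm O^+(L)$. Write
$\pi\colon\cD\to\Gamma\backslash\cD$ for the quotient map and $\lambda$ for
the restriction of $\cO(-1)$ to $\cD$. A modular form of weight $k$ is a
holomorphic section of $\lambda^k$ on which $\Gamma$ acts by a character of
finite order. Since $\cD$ is open in a quadric in $\PP^{n+1}$, adjunction
gives $K_\cD\cong\lambda^n$, and this isomorphism is equivariant up to the
sign character $\det$.

The ramification locus of $\pi$ is the set where $\pi$ is not a local
isomorphism. Let $B$ be its divisorial part, with the reduced structure. It
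contains the mirror of every reflection $\sigma$ such that $\sigma$ or
$-\sigma$ lies in $\Gamma$.

\begin{definition}
A modular form $F\neq0$ is {\bf reflective} if all its zeros lie on $B$.
\end{definition}

Our only input from the theory of arithmetic quotients is the theorem which
makes $\Gamma\backslash\cD$ an algebraic variety.

\begin{theorem}[Baily and Borel \cite{BB}]\label{thm-BB}
The quotient $\Gamma\backslash\cD$ is a Zariski open subset of a normal
projective variety $X$, and its complement has dimension at most $1$. For a
suitable even $\ell>0$, modular forms of weight $\ell$ with trivial character
embed $X$ in some $\PP^N$, so that $\pi^*\cO(1)\cong\lambda^\ell$
equivariantly.
\end{theorem}

Gritsenko \cite{G} showed that a reflective form of weight $k>n$ with simple
zeros forces the Kodaira dimension of $X$ to be $-\infty$. Gritsenko and Hulek
\cite{GH} improved this to uniruledness and allowed multiple zeros. They
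compute the canonical class of a resolution of a toroidal compactification,
using the study of ramification in \cite{GHS}, and then quote the theorem of
Miyaoka and Mori \cite{MM}, whose classical proof uses bend-and-break in
positive characteristic. The variants in \cite{Mae}, \cite[\S4]{BBFW} and
\cite[\S3]{Ba} follow the same route. Maeda and Odaka \cite[\S2.4]{MO} work
on $X$ itself and obtain more than uniruledness, using log canonicity at the
cusps and a theorem of Hacon and McKernan \cite{HM}. Each of these proofs
takes its rational curves from a deep general theorem.

Below we prove the criterion from Theorem \ref{thm-BB} and the basic
properties of Chern classes. In \S2 the computation of the canonical class is
replaced by the division of a Jacobian by $F$, a device familiar from
\cite{G} and \cite{W}. The test curves are those of \cite{GH}. For a reader
who grants the theorem of Miyaoka and Mori, \S2 is the entire proof.

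In \S3 we construct the rational curves. Here the underlying idea is due to
Guo and Xie \cite{GX}, who proved the theorem of Miyaoka and Mori for smooth
varieties without leaving characteristic zero. The jets on the affine cone,
formula (\ref{eq-harm}) and the passage from jets of low degree to rational
curves are theirs, and the harmonic sum appears earlier in the work of
Demailly \cite{De}. We shorten their argument in two places, which are
described in Remark 1 at the end.

\section{The criterion of Gritsenko and Hulek}

An $n$-dimensional variety is {\it uniruled} if it is rationally dominated by
$S\times\PP^1$ for some variety $S$ of dimension $n-1$. On a complex
projective variety $X$ which is not uniruled, the rational curves lie in a
countable union of proper closed subvarieties. Indeed, the non-constant maps
$\PP^1\to X$ are parametrised by countably many varieties $S$. If one of the
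evaluation maps $S\times\PP^1\to X$ were dominant, it would remain so after
cutting $S$ down to dimension $n-1$ by general hyperplanes.

\begin{theorem}[{\cite[Theorem 2.1]{GH}}]\label{thm-main}
Let $L$ have signature $(2,n)$ with $n\ge3$, and let $F$ be a reflective
modular form of weight $k$ for an arithmetic group
$\Gamma\subset\mathrm O^+(L)$, with a character of finite order. Let $m$ be
the largest order of vanishing of $F$ along a component of $B$. If $k>mn$,
then $\Gamma'\backslash\cD$ is uniruled for every arithmetic group
$\Gamma'\supset\Gamma$.
\end{theorem}

We use the following weak form of the theorem of Miyaoka and Mori. It is
proved in full in \S3.

\begin{proposition}\label{pr-curves}
Let $X\subset\PP^N$ be a complex projective variety and let
$\varphi\colon C\to X_{\mathrm{reg}}$ be a morphism from a smooth connected
projective curve with $\deg\varphi^*K_X<0$. Then $\varphi(c)$ lies on a
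rational curve in $X$ for all but finitely many $c\in C$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Since $\Gamma\backslash\cD\to\Gamma'\backslash\cD$ is finite and surjective,
we may take $\Gamma'=\Gamma$. Passing to a power of $F$ multiplies $k$ and $m$
by the same number, so we may assume that $k$ is an integer and that the
character is trivial. Let $X\subset\PP^N$ and $\ell$ be as in Theorem
\ref{thm-BB}, and let $U$ be the smooth locus of $\Gamma\backslash\cD$. Then
$\dim(X\setminus U)\le n-2$.

If $\omega$ is a local generator of $K_U$, then $\pi^*\omega$ vanishes along
$B$ by the inverse function theorem. As $\Div F\le mB$, the expression
$$
\bigl((\pi^*\omega)^m/F\bigr)^\ell
$$
is a holomorphic section of $\lambda^{\ell(mn-k)}$. It is $\Gamma$-invariant
because $\ell$ is even, so it descends to a local section of $\cO_U(mn-k)$.
Replacing $\omega$ by $g\omega$ multiplies it by $g^{m\ell}$. These local
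sections therefore define a holomorphic section $\theta\not\equiv0$ of
$K_U^{-m\ell}\otimes\cO_U(mn-k)$.

Suppose that $X$ is not uniruled, and let $R$ be a countable union of proper
closed subvarieties containing all its rational curves. Choose
$p\in U\setminus R$ with $\theta(p)\ne0$. The intersection of $X$ with $n-1$
general hyperplanes through $p$ lies in $U$ and contains an irreducible
projective curve through $p$. Let $\varphi\colon C\to U$ be the normalisation
of this curve. Since $\varphi^*\theta\not\equiv0$, we have
$$
m\ell\,\deg\varphi^*K_U\ \le\ (mn-k)\deg\varphi^*\cO(1)\ <\ 0 .
$$
By Proposition \ref{pr-curves} the set $\varphi^{-1}(R)$ is cofinite in $C$.
But it is countable, because $p\notin R$. This is a contradiction.
\end{proof}

\section{Construction of the rational curves}

{\bf 3.1 A space of jets.}
\smallskip

We now prove Proposition \ref{pr-curves}. Put
$$
n=\dim X,\qquad A=\varphi^*\cO(1),\qquad a=\deg A>0,\qquad
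d=-\deg\varphi^*K_X>0 .
$$
Fix homogeneous generators $G$ of the ideal of $X$, and let $\delta\ge1$ bound
their degrees. As the harmonic series diverges, there is a positive integer
$e$ such that $r=\delta e$ satisfies
\begin{equation}\label{eq-r}
d\,h_r>(n+1)\delta a,\qquad\text{where } h_r=1+\tfrac12+\dots+\tfrac1r .
\end{equation}
A finite cover of $C$ multiplies $a$ and $d$ by the same factor, so we may
assume that $r!$ divides $a$. Since $\Pic^0(C)$ is divisible, we can then fix
line bundles $A_j$ with $A_j^{\otimes j}\cong A$ for $1\le j\le r$.

Let $P\to C$ be the bundle of lines in $\bigoplus_{j=1}^rA_j^{\oplus(N+1)}$.
In $H^2(P,\QQ)$ let $\xi$ be the class of $\cO_P(1)$ and $f$ the class of a
fibre, so that $f^2=0$. For a vector bundle $E$ on $C$ we write $E(j)$ for its
pullback to $P$ tensored with $\cO_P(j)$. The homogeneous coordinates on $P$
are sections $y_{ij}$ of $A_j(1)$, for $0\le i\le N$ and $1\le j\le r$, and
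they have no common zero. Let $x_0$ be the nowhere vanishing section of
$A^{\oplus(N+1)}$ which defines $\varphi$, and put
$$
x_j=(y_{0j}^{\,j},\dots,y_{Nj}^{\,j})\in
H^0\bigl(P,A^{\oplus(N+1)}(j)\bigr),\qquad
x(t)=x_0+x_1t+\dots+x_rt^r .
$$
The coefficient of $t^j$ in $G(x(t))$ is a section of $A^{\otimes\deg G}(j)$.
Hence
$$
Z=\{\,G(x(t))\equiv0 \bmod t^{r+1}\ \text{ for all } G\,\}
$$
is a closed subset of $P$. All closed subsets carry the reduced structure.

Over a point $c\in C$ these equations say that $x(t)$ is an $r$-jet of the
affine cone over $X$, based at $x_0(c)$. The cone is smooth of dimension $n+1$
there, so such jets form an affine space of dimension $s=(n+1)r$. The map
$(y_{ij})\mapsto(y_{ij}^{\,j})$ is finite and surjective, so every fibre of
$Z\to C$ has dimension $s-1$. We fix an irreducible component $V$ of $Z$ of
dimension $s$. It dominates $C$, and the degree $v=\xi^{s-1}f\cdot V$ of its
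general fibre is positive.
\medskip

\noindent
{\bf 3.2 An intersection number.}
\smallskip

Let $T\subset A^{\oplus(N+1)}$ be the bundle of tangent spaces to the cone
along $x_0$, that is, the common kernel of the differentials $dG_{x_0}$. By
the Euler sequence $0\to\cO_C\to T\to\varphi^*T_X\to0$ it has rank $n+1$ and
degree $d$. Thus
$$
c_{n+1}(T(j))=j^{\,n+1}\,\xi^n\bigl(\xi+\tfrac dj f\bigr).
$$

Let $Z_j\subset Z$ be the locus $x_1=\dots=x_{j-1}=0$, so that $Z_1=Z$ and
$Z_{r+1}=\emptyset$. On $Z_j$ the coefficient of $t^j$ in $G(x(t))$ is
$dG_{x_0}(x_j)$. Hence $x_j$ restricts to a section of $T(j)$ on $Z_j$, and
its zero set is $Z_{j+1}$. The top Chern class of a bundle is supported on the
zero set of any section \cite[Example 3.2.16]{Fu}, so multiplication by
$c_{n+1}(T(j))$ takes classes of cycles on $Z_j$ to classes of cycles on
$Z_{j+1}$. It follows that $\prod_{j=1}^rc_{n+1}(T(j))\cdot V=0$. Expanding
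the product gives
\begin{equation}\label{eq-harm}
\xi^s\cdot V=-d\,h_r\,v .
\end{equation}
Put $\eta=\xi+\frac aef$. Since $s/e=(n+1)\delta$, we obtain from (\ref{eq-r})
\begin{equation}\label{eq-neg}
\eta^s\cdot V=\bigl((n+1)\delta a-d\,h_r\bigr)\,v<0 .
\end{equation}
\smallskip

\noindent
{\bf 3.3 Positivity in the absence of rational curves.}
\smallskip

Suppose that the proposition fails. Then there is an infinite set
$\Sigma\subset C$ such that no rational curve meets $\varphi(\Sigma)$. We
claim that {\it for every irreducible closed $W\subset Z$ of positive
dimension, $\eta\cdot W$ is the class of an effective $\QQ$-cycle on $W$.}

This is clear if $W$ lies in a fibre of $P$, where $\eta$ is the hyperplane
class. So let $W$ dominate $C$. As $f\cdot W$ is effective, it is enough to
find a non-zero section on $W$ of a line bundle whose class is a positive
multiple of $\xi+bf$ with $b\le a/e$. If some $y_{ij}$ with $j>e$ does not
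vanish identically on $W$, it is such a section, with $b=a/j$.

Otherwise $x(t)$ has degree at most $e$ at every point of $W$. Each $G(x(t))$
then has degree at most $\delta e=r$ and is divisible by $t^{r+1}$, so it is
zero. A point of $W$ over $c$ therefore gives a morphism $\PP^1\to X$,
extending $t\mapsto[x(t)]$, which sends $0$ to $\varphi(c)$. For $c\in\Sigma$
this morphism must be constant, which means that every $x_j$ is proportional
to $x_0$. This closed condition holds on infinitely many fibres of $W\to C$,
and hence on all of $W$. Thus $x_j=u_jx_0$ on $W$, with
$u_j\in H^0(W,\cO_P(j))$. Since $x_1,\dots,x_r$ have no common zero, one of
$u_1,\dots,u_r$ is non-zero. It is the required section, with $b=0$, and the
claim is proved.

Applying the claim $s$ times, starting from $V$, we find $\eta^s\cdot V\ge0$.
This contradicts (\ref{eq-neg}). The proof of Proposition \ref{pr-curves}, and
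with it that of Theorem \ref{thm-main}, is complete. \qed
\medskip

\noindent
{\bf Remark 1.} Guo and Xie obtain (\ref{eq-harm}) on a bundle of weighted
projective spaces. They first degenerate it twice, to linearise the transition
maps of the jets and to split $T$, and then use a vanishing top Chern class.
The filtration by the sets $Z_j$ makes both degenerations unnecessary. From a
negative intersection number they go on to extract a negative curve by
Kleiman's theorem on nef classes, lift it to a family of jets over a finite
cover, and resolve a rational map from a ruled surface. The claim in \S3.3
replaces these steps. Their longer argument gives more than Theorem
\ref{thm-main} requires, namely rational curves through all points of
$\varphi(C)$ and a decomposition of the class of this curve.
\smallskip

\noindent
{\bf Remark 2.} The applications in \cite[\S3]{GH} follow from Theorem
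\ref{thm-main} and the modular forms constructed there. For instance, their
form for $2U\oplus\langle-42\rangle$ has $k=12$ and $m=n=3$, which gives the
uniruledness of the moduli space of Kummer surfaces of $(1,21)$-polarised
abelian surfaces.

\end{document}
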